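\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newenvironment{proof}{\noindent\textit{Proof.}\ }{\hfill$\Box$\medskip}

\newcommand{\cO}{\mathcal O}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cW}{\mathcal W}
\newcommand{\bO}{\mathbf O}
\newcommand{\bA}{\mathbf A}
\newcommand{\bI}{\mathbf I}
\newcommand{\bK}{\mathbf K}
\newcommand{\bC}{\mathbf C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Pic}{\operatorname{Pic}}
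\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Fr}{\operatorname{Fr}}

\title{The Range of the Reciprocity Laws for Kato's Residue Symbol on Arithmetic Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We describe the ideles that satisfy Liu's reciprocity laws for Kato's residue symbol on a normal arithmetic surface. Around a point and along a vertical curve the laws extend beyond global functions, by a group $\Z_p^r\oplus(\text{finite})$ whose rank we compute from the semistable reduction; along a horizontal curve they extend by the kernel of a norm map.
\end{abstract}

\section{Introduction}

Let $C$ be a smooth projective curve over a field $k$. Weil's reciprocity law is the formula
\[
\prod_{p\in C}N_{k(p)/k}\{f,g\}_p=1
\]
for the tame symbols of two rational functions. The left side still makes sense when $f$ is an idele, so one can ask which ideles satisfy the formula for every rational function $g$. For the residue theorem the corresponding question is settled by duality: only global elements do. For the tame symbol it was studied in \cite{MP} and answered by Gorchinskiy \cite{G} in terms of $\Pic^0(C)$.

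On an arithmetic surface, D.~Liu \cite{L} used Kato's residue homomorphism \cite{K2} to prove three reciprocity laws: around a point, along a vertical curve, and along a horizontal curve. Related laws for the Contou-Carr\`ere symbol are now known in higher dimensions and over general bases \cite{OZ,BGW,O}. In all of these both arguments are global. For Morrow's additive laws \cite{Mo,Mo2} the global elements are known to be their own annihilators \cite{L2,SW,CD}. We treat the multiplicative question, which has a different answer.

Let $\cO_K$ be a Dedekind domain of characteristic zero with finite residue fields. Let $X$ be a normal, proper, flat $\cO_K$-scheme whose generic fibre is a smooth geometrically connected curve. Fix a closed point $s$ of the base, of residue characteristic $p$, and put $k=K_s$ and $d=[k:\Q_p]$. Let $\xi$ be a closed point $x$ or an irreducible component $y$ of the fibre $X_s$, and let $F_\xi$ be the fraction field of $\widehat\cO_{X,\xi}$. The formal flags through $\xi$ give two-dimensional local fields $F_v$, an idele group $\bI_\xi\subset\prod_vF_v^\times$, and a pairing
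\[
\langle\ ,\ \rangle:\bI_\xi\times F_\xi^\times\to k^\times,\qquad \langle f,g\rangle=\prod_v\{f_v,g\}_{F_v/k}.
\]
Write $F_\xi^\perp$ for the group of ideles $f$ with $\langle f,g\rangle=1$ for all $g$. It contains the group $R_\xi$ of ideles all of whose local symbols are identically $1$. Liu's first two laws \cite[Theorems 4.1, 5.1]{L} say that it also contains $F_\xi^\times$. Thus
\[
D_\xi=F_\xi^\perp/F_\xi^\times R_\xi
\]
measures how far these laws can be extended.

Choose a Galois extension $\ell/k$, with group $G$, and a semistable model $Y$ of $X_\ell$ dominating $X$, as in section \ref{ss}. The $p$-rank of a curve means that of its normalization. Let $\gamma(y)$ be the sum of the $p$-ranks of the components of $Y_s$ mapping onto $y$. If $E$ is the fibre of $Y$ over $x$ and $\Gamma$ is its dual graph, put
\[
\gamma(x)=\sum_{y\subset E}(p\text{-rank of }y)+\dim H^1(\Gamma,\Q)-\dim H^1(\Gamma,\Q)^G .
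\]

\begin{theorem}\label{main}
(i) Around a point $x$ (Theorem \ref{point}): $D_x\cong\Z_p^{d\gamma(x)}\oplus(\text{finite})$.

(ii) Along a vertical curve $y$ (Theorem \ref{vertical}, Corollary \ref{one}): $D_y\cong\Z_p^{d\gamma(y)}\oplus(\text{finite})$. Up to locally constant factors and finite index, the law holds for $f$ exactly when $df/f$ is a global differential. If $y$ is geometrically irreducible of multiplicity one, then $D_y=0$ if and only if $y$ has $p$-rank zero and its function field has class number one.

(iii) Along a horizontal curve $y$ (Theorem \ref{horizontal}): let $K$ be a number field and $K(X)_y=L((t))$. An idele $(t^{n_v}u_v)_v$, with $u_v$ units, satisfies the law for all $g$ and all idele class characters if and only if $n_v$ is independent of $v$ and $N_{L/K}((\bar u_v)_v)\in K^\times$.
\end{theorem}

There is no hypothesis on the singularities of $X$, on multiplicities, or on $p$. The finite summands in (i) and (ii) are not computed in general.

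Positive rank is common. If $y$ is the special fibre of an elliptic curve with good ordinary reduction, then $\gamma(y)=1$. If $u^2=v^3+av+b$ is such a curve over $\Z_p$, with $p\geq5$, then the cusp $x$ of the model $u^2=v^3+ap^4v+bp^6$ has $\gamma(x)=1$. In both cases uncountably many classes of non-global ideles obey the reciprocity law.

The question is modelled on \cite{G}, where one can also see the role of the norm groups of residue fields. The new ideles are exponentials of bounded local primitives of global differentials. They belong to the unit-root phenomenon of Dwork and Katz \cite{Ka}. Their construction was suggested by Coleman's reciprocity law for $p$-adic integrals \cite{Co2} and by the height pairings of Mazur--Tate and Schneider \cite{MT,Sc}, although no result of those papers is used. Along a vertical curve we work with a Frobenius lift and the analogue of Coleman's norm operator \cite{Co}. Around a point the difficulty is that an idele has no components on the exceptional curves of $Y$. We construct these components using Kato's two-dimensional class field theory \cite{K1}.

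Section \ref{sec2} recalls the symbols and reduces the problem to a semistable model. Section \ref{sec3} contains the results on standard fields and their adeles. Section \ref{sec4} treats closed points, and section \ref{sec5} treats vertical and horizontal curves.

\section{Kato's residue homomorphisms and ideles}\label{sec2}

Until section \ref{hor} we replace $X$ by $X\otimes\cO_k$, which changes none of the completed local rings along $X_s$. A bar denotes reduction modulo the maximal ideal of a valuation ring.

\subsection{Symbols and residues}

For a two-dimensional local field $F\supset k$ let $\{\,,\}_{F/k}$ be the skew-symmetric symbol of \cite[\S3]{L}. In equal characteristic it is the norm to $k$ of the tame symbol $(-1)^{\nu(f)\nu(g)}\overline{f^{\nu(g)}/g^{\nu(f)}}$. We use the following facts from \cite[\S\S3--5]{L}.

\begin{itemize}
\item[(S1)] For $F'/F$ finite, $f\in F'^\times$ and $g\in F^\times$, one has $\{f,g\}_{F'/k}=\{N_{F'/F}f,g\}_{F/k}$. In mixed characteristic, $\{U_F^{ie},F^\times\}_{F/k}\subset U_k^i$, where $e=e(F/k)$.

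\item[(S2)] For two elements of the fraction field of a complete normal two-dimensional local $\cO_k$-algebra with finite residue field, the product of the symbols over all height one primes is $1$. The same holds along a vertical curve.

\item[(S3)] A standard field $F=\ell\{\{T\}\}$ has a decomposition $F^\times=\ell^\times\times T^{\Z}\times U^+\times U^-$, where $U^+=1+T\cO_\ell[[T]]$ and $U^-=1+T^{-1}\fm_\ell\langle T^{-1}\rangle$. Each $U^\pm$ is orthogonal to $\ell^\times T^\Z U^\pm$. The symbol of two units is a unit. For $c\in\ell^\times$ and a unit $g$ one has $\{c,g\}_{F/\ell}=c^{-\ord\bar g}$, and $\{c,\ell^\times\}_{F/\ell}=1$. For fixed $g$, the symbol $\{u,g\}$ is continuous in $u\in U^+$, for the compact coefficientwise topology.
\end{itemize}

All differentials are continuous differentials over $k$. Let $\Res_{F/k}$ be Morrow's residue \cite{Mo,Mo2}. On $\ell\{\{T\}\}$ it sends $\sum a_iT^idT$ to $-\Tr_{\ell/k}a_{-1}$. It commutes with traces, and the residues of a global form sum to zero in both situations of (S2). Taking logarithms in the explicit formula \cite[Lemma 3.4]{L} gives, on a standard field,
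\begin{equation}\label{exp}
\{\exp a,g\}_{F/k}=\exp\Res_{F/k}(a\,dg/g),\qquad a\in p^2\cO_F,\ g\in F^\times .
\end{equation}
We abbreviate $\{\,,\}_{F_v/k}$ and $\Res_{F_v/k}$ to $\{\,,\}_v$ and $\Res_v$. These take values in $k$ even when $F_v$ contains a larger local field.

\subsection{Ideles}

The \emph{places} of $x$ are the height one primes of $\widehat\cO_{X,x}$. Those containing $p$ are \emph{vertical} and the others \emph{horizontal}. Let $F_v$ be the completion of $F_x$ at $v$, and let $\bA_x$ be the restricted product of the $F_v$ with respect to their valuation rings $\cO_v$.

The places of $y$ are its formal branches $v$ at closed points $x(v)$; they are the places of its function field $\kappa$, and all of them count as vertical. Put
\[
\bO_y=\Bigl\{(a_v)\in\prod_v\cO_v:\ \text{for each } m,\ a_v\in\widehat\cO_{X,x(v)}+p^m\cO_v\text{ for almost all }v\Bigr\}
\]
and $\bA_y=\bO_y[1/p]$. The ring $\bO_y$ is $p$-adically complete. Modulo a uniformizer $\varpi$ of $F_y$ it is the adele ring $\mathbb A_\kappa$. In both cases set $\bI_\xi=\bA_\xi^\times$. An element of $\bI_y$ is the product of a family $(\varpi^{n_v})$, with $n_v$ bounded, and an element of $\bO_y^\times$.

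The product $\langle f,g\rangle$ is finite for $\xi=x$, and it converges for $\xi=y$. Indeed, for almost all $v$ the ring $\widehat\cO_{X,x(v)}$ has one vertical prime, so $\{\,,\}_v$ is trivial on $\widehat\cO_{X,x(v)}[1/p]^\times$ by (S2). For each $m$, and almost all $v$, both $f_v$ and $g$ lie in this group modulo $U^m_{F_v}$. Now apply (S1).

Call an idele \emph{locally constant} if its vertical components are algebraic over $k$ and its horizontal components are units. Such ideles form a group $\bC_\xi$.

Define $w_v:F_v^\times\to\Z$ by $\{c,g\}_v=c^{w_v(g)}$ for $c\in k^\times$. At a horizontal place $w_v$ is a nonzero multiple of the valuation. At a vertical place, taking the norm to a standard subfield shows that on units $w_v(g)$ is a nonzero multiple of $\ord\bar g$. It also shows that $\{c,\cdot\}_v$ factors through $w_v$ for every $c$ algebraic over $k$.

We shall use that the divisor class group of $A=\widehat\cO_{X,x}$ is finite \cite{Li,Sa}. (On a resolution, the line bundles of degree zero on all exceptional curves form a finite group because the residue field is finite, and the intersection matrix is negative definite.) We also need:
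\begin{equation}\label{flux}
\begin{gathered}
\text{if $g\in A[1/p]^\times$ and $w_v(g)=0$ for all vertical $v$,}\\
\text{then $\dv g$ is a rational multiple of $\dv p$.}
\end{gathered}
\end{equation}
To see this, choose $v$ minimizing $\nu_v(g)/\nu_v(p)$. Then $g^{\nu_v(p)}p^{-\nu_v(g)}$ lies in $A$ and becomes a unit in the normalization of $A/v$. Hence it is a unit of $A$.

\begin{lemma}\label{const}
The image of $F_\xi^\perp\cap\bC_\xi$ in $D_\xi$ is finite.
\end{lemma}

\begin{proof}
Let $\mathrm{Cl}_\xi$ be the cokernel of $F_\xi^\times\to\bigoplus_vw_v(F_v^\times)$. The map $\sum w_v:\mathrm{Cl}_\xi\to\Z$ is well defined by (S2), and it is nonzero. We claim that $\mathrm{Cl}_\xi$ is finitely generated of rank one.

For $\xi=y$, the contribution of the units is a quotient of the Picard group of the normalization of $y$. It has finite index, since $w_v(\varpi)=0$ for almost all $v$. For $\xi=x$, let $r$ be the number of vertical places. As the class group is finite, $A[1/p]^\times/A^\times$ has rank $r$, and by (\ref{flux}) its image under $(w_v)_v$ has rank $r-1$. The horizontal places contribute the finite class group of $A[1/p]$. This proves the claim.

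The local symbols of $f\in F_\xi^\perp\cap\bC_\xi$ define an element of $\Hom(\mathrm{Cl}_\xi,k^\times)$, which is trivial exactly when $f\in R_\xi$. The constants $f\in k^\times$ give a subgroup of finite index, because $k^\times$ has finite torsion and each $k^\times/(k^\times)^n$ is finite.
\end{proof}

\subsection{Reduction to a semistable model}\label{ss}

After a finite extension $\ell/k$, every model of $X_k$ is dominated by a unique minimal semistable model, whose formation commutes with further extension \cite[Theorem 2.3]{QL}. Apply this to $X$, or to its blow-up at $x$ when $\xi=x$. Enlarge $\ell$ so that it is Galois over $k$, all components are geometrically irreducible, and all nodes and their branches are rational. Let $Y$ be the minimal desingularization. The group $G=\operatorname{Gal}(\ell/k)$ acts on $Y$.

Let $\pi$ be a uniformizer of $\ell$ and $\F=\F_q$ its residue field. The complete local ring of $Y$ at a closed point $z$ is
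\begin{equation}\label{rings}
\cO_{\ell_z}[[T]]\quad\text{or}\quad\cO_\ell[[T,S]]/(TS-\pi),
\end{equation}
with $\ell_z/\ell$ unramified; at a node we put $\ell_z=\ell$.

The normalization $X'$ of $X\otimes\cO_\ell$ is dominated by $Y$ and has reduced special fibre. A prime on a symbol will denote the product of the corresponding objects over all $\xi'\subset X'$ above $\xi$, with the pairing still valued in $k^\times$. Thus $F'=F_\xi\otimes\ell$ and $\bA'=\bA_\xi\otimes\ell$. Let $\overline D_\xi$ be the image of $F_\xi^\perp$ in $\bI_\xi/F_\xi^\times\bC_\xi$.

\begin{prop}\label{descent}
The map $\bI_\xi/F_\xi^\times\bC_\xi\to\bI'/F'^\times\bC'$ is injective. Suppose that a $G$-stable subgroup of finite index in $\overline D{}'$ maps equivariantly, with finite kernel, onto a $\Z_p$-lattice in a finite-dimensional $k[G]$-module $\cW$. Then $\overline D_\xi$ has finite index in $(\overline D{}')^G$, and
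\[
D_\xi\cong\Z_p^{r}\oplus(\text{finite}),\qquad r=d\dim_k\cW^G .
\]
\end{prop}

\begin{proof}
We have $F'^\times\cap\bC'=\prod_{\xi'}\ell^\times$, which has trivial $H^1(G,\cdot)$ by Shapiro's lemma and Hilbert 90. Also $(\bC')^G=\bC_\xi$. This gives the injectivity.

By (S1), inclusion and norm preserve the groups $F^\perp$ and $R$. The vertical fields of $X'$ are standard, so (\ref{exp}) shows that $df_v=0$ at such places for $f\in R'$. At horizontal places $w_v(f_v)=0$. Hence $R'\subset\bC'$ and $R_\xi\subset\bC_\xi$. So $D_\xi$ maps onto $\overline D_\xi$, with finite kernel by Lemma \ref{const}.

Taking norms shows that $\overline D_\xi\subset(\overline D{}')^G$ contains all $|G|$-th powers of invariant classes. Finally, the abelian groups $\Z_p^r\oplus(\text{finite})$, for fixed $r$, are stable under finite extensions and passage to subgroups of finite index.
\end{proof}

\section{Symbols on standard fields and their adeles}\label{sec3}

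\subsection{Homomorphisms compatible with norms}

We use two theorems of Kato \cite{K1} on a two-dimensional local field $F$ of characteristic zero. First, $K_2(F)/NK_2(F')\cong\operatorname{Gal}(F'/F)$ for every finite abelian extension $F'/F$. Second, the cup product $\operatorname{Br}(F)\times F^\times\to H^3(F,\Q/\Z(2))\cong\Q/\Z$ has trivial left kernel.

\begin{lemma}\label{norms}
Let $\ell/k$ be any finite extension, $F=\ell\{\{T\}\}$, and $\omega=\sum_j\omega_jT^jdT\in F\,dT$. Let $\psi:F^\times\to\cO_k^\times$ be a homomorphism such that
\begin{itemize}
\item[(a)] $\psi(N_{F\ell'/F}(F\ell')^\times)\subset N_{\ell'/k}\ell'^\times$ for every finite extension $\ell'/\ell$;
\item[(b)] $\psi(\exp a)=\exp\Res_{F/k}(a\omega)$ for all sufficiently small $a\in F$.
\end{itemize}
Then $\psi(\ell^\times)$ is finite, $\omega_{-1}=0$, and $\sum_{j\ge0}\omega_jT^jdT=du/u$ for some $u\in U^+$.
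\end{lemma}

\begin{proof}
Let $\chi:k^\times\to\Z_p$ be a continuous homomorphism. Let $\ell_n/\ell$ be the cyclic extension whose norm group is the kernel of $\chi N_{\ell/k}$ modulo $p^n$. By (a), $\chi\psi$ modulo $p^n$ kills the norms from $F\ell_n$.

On $\ell^\times$, therefore, $\chi\psi$ is a multiple of $\chi N_{\ell/k}$ modulo every $p^n$. By compactness $\chi\psi=c_\chi\,\chi N_{\ell/k}$ there, with $c_\chi\in\Z_p$. Both $\chi\mapsto\chi\psi$ and $\chi\mapsto\chi N_{\ell/k}$ are linear, and the latter is injective. So $c_\chi$ is the same for all $\chi\ne0$. Taking for $\chi$ the valuation shows that it is zero. Hence $\psi(\ell^\times)$ consists of roots of unity, and (b) with $a\in\ell$ gives $\omega_{-1}=0$.

Now fix a $\chi$ that is nontrivial on units. Consider the pairing
\[
U^+\times\bigl(U^-/N(F\ell_n)^\times\cap U^-\bigr)\to\Z/p^n,\qquad(u,g)\mapsto\chi\{u,g\}_{F/k}.
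\]
We claim that its right kernel is trivial. Let $g\in U^-$ represent an element of this kernel. By (S3), $\{u,g\}_{F/\ell}\in N\ell_n^\times$ for all $u\in F^\times$. The symbol induces a surjection
\[
K_2(F)/NK_2(F\ell_n)\to\ell^\times/N\ell_n^\times
\]
by \cite[Proposition 3.10]{L} and (S3). It is bijective by Kato's first theorem. So the class of $(u,g)$ in $K_2(F)$ is a norm for every $u$. By the projection formula, the cyclic algebra attached to $F\ell_n/F$ and $g$ has zero cup product with all of $F^\times$. By Kato's second theorem it splits, so $g$ is a norm. This proves the claim.

Give the second group of the pairing the discrete topology. The image of the compact group $U^+$ in its Pontryagin dual is closed and has trivial annihilator, so it is the whole dual. Thus the set of $u\in U^+$ with $\chi\psi\equiv\chi\{u^{-1},\cdot\}_{F/k}\pmod{p^n}$ on $U^-$ is nonempty. These sets are closed and decrease with $n$. Choose $u$ in their intersection.

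By (b) and (\ref{exp}), $\chi\exp\Res_{F/k}(a(\omega-du/u))=0$ for all small $a\in T^{-1}\ell[T^{-1}]$. These $a$ form an $\cO_\ell$-module, and $\chi\circ\exp$ is a nonzero $\Q_p$-linear form. So the coefficients of $T^jdT$ in $\omega-du/u$ vanish for $j\ge0$.
\end{proof}

\subsection{The logarithm}

\begin{lemma}\label{log}
Let $\bO$ be a $\pi$-adically complete torsion-free $\cO_\ell$-algebra. Let $S_1,S_2$ be closed subalgebras whose reductions modulo $\pi$ embed in $\bO/\pi$ and meet in $\F$. Put
\[
V=\bO/(S_1+S_2),\qquad Z=(1+\pi\bO)/(1+\pi S_1)(1+\pi S_2).
\]
Then $V$ is torsion-free and separated, and $\log:Z\to V[1/p]$ has image in some $p^{-N}V$. If the maps $a\mapsto a^p+ca$, $c\in\F$, have finite (respectively trivial) kernel on $V/\pi$, then so does $\log$ on $Z$.
\end{lemma}

\begin{proof}
If $s_1+s_2\in\pi\bO$ with $s_j\in S_j$, we can move a constant from one term to the other to get $s_j\in\pi S_j$. So $S_1+S_2$ is saturated and closed. The multiplicative form of this argument shows that
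\[
(1+\pi^i\bO)\cap(1+\pi S_1)(1+\pi S_2)=(1+\pi^iS_1)(1+\pi^iS_2).
\]
Hence the images $Z_i$ of $1+\pi^i\bO$ in $Z$ satisfy $Z_i/Z_{i+1}\cong V/\pi$, and $\log$ identifies $Z_m$ with $\pi^mV$ for large $m$. Some power $p^N$ sends $Z$ into $Z_m$. So the image of $\log$ is bounded, and its kernel is the torsion subgroup, which has bounded exponent.

The $p$-th power map sends $Z_i/Z_{i+1}$ to a later graded piece by $a\mapsto a^p$, $a\mapsto a^p+ca$ or $a\mapsto ca$, with $c\ne0$. Thus the graded pieces of $Z[p]$, which vanish for $i\geq m$, embed in the kernels of these maps.
\end{proof}

\subsection{Frobenius on the adeles of a vertical curve}\label{frob}

Let $y$ be a vertical curve on a surface over $\cO_\ell$. Assume that $y$ is \emph{split}, meaning geometrically irreducible and of multiplicity one. Write $F=F_y$, $\cO=\cO_F$, $\bO=\bO_y$, and let $\tilde y$ be the normalization of $y$. The field $F_v$ is $\ell_v\{\{T\}\}$, where $\ell_v/\ell$ is unramified with residue field $\F_v$. Let $\fm_v$ be the maximal ideal of the local field $\kappa_v$. An adelic differential is \emph{global} if it comes from $F$.

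Choose $t\in\cO^\times$ with $d\bar t\ne0$. The rings $\cO/\pi^n$ and $\cO_v/\pi^n$ are formally \'etale over $(\cO_\ell/\pi^n)[t]$, and so is $\widehat\cO_{X,x(v)}/\pi^n$ for almost all $v$. So $\cO$ and $\bO$ carry the derivation $\theta=t\,d/dt$ and a unique $\cO_\ell$-linear lift $\varphi$ of the $q$-th power map $\Fr$ with $\varphi(t)=t^q$. They satisfy
\begin{equation}\label{phi}
\theta\varphi=q\varphi\theta,\qquad\cO=\bigoplus_{0\le i<q}\varphi(\cO)t^i,\qquad\bO=\bigoplus_{0\le i<q}\varphi(\bO)t^i .
\end{equation}
The decompositions follow from their reductions modulo $\pi$.

Put $M=\bO/\cO$ and $\overline M=M/\pi=\mathbb A_\kappa/\kappa$. The pairing $(h,a)\mapsto\sum_v\Res_{F_v/\ell}(ha\,dt/t)$ gives
\begin{equation}\label{dual}
M\cong\Hom_{\cO_\ell}(\cO,\cO_\ell).
\end{equation}
Indeed both sides are complete and torsion-free, and modulo $\pi$ this is the usual duality $\mathbb A_\kappa/\kappa\cong\Hom_\F(\kappa,\F)$. In particular an adelic differential $\omega$ is global if $\sum_v\Res_v(a\omega)=0$ for all $a\in F$.

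Let $\bK_y=(\prod_v\cO_{\ell_v})[1/p]$. Let $\bK_y^0\subset\bK_y$ consist of the families with $\Tr_{\ell_v/k}c_v=0$ for all $v$, and let $\ell^0=\ker\Tr_{\ell/k}$. Define
\begin{gather*}
\cH_y=\{h\in\bA_y: dh\text{ is global}\}/(F+\bK_y),\\
\cN_y=\Bigl\{h\in\bA_y:\sum_v\Res_v(h_v\,dg/g)=0\text{ for all }g\in F^\times\Bigr\}.
\end{gather*}

\begin{prop}\label{additive}
(a) The dimension of $\cH_y$ over $\ell$ is the $p$-rank of $y$.

(b) One has $\cN_y\cap\bK_y=\ell+\bK_y^0$, and there is an exact sequence
\[
0\to\bK_y^0/\ell^0\to\cN_y/F\to\cH_y\to0 .
\]
\end{prop}

\begin{proof}
(a) Let $M^\flat$ be the kernel of $\theta$ on $M$; it is saturated. We first show that its reduction is $\overline M{}^\flat:=\bigcap_n\Fr^n\overline M$.

Write $m\in M^\flat$ as $\sum\varphi(m_i)t^i$. By (\ref{phi}), $im_i+q\theta m_i=0$ for each $i$. For $0<i<q$ we have $q/i\in p\Z_p$, so $m_i=0$. Also $\theta m_0=0$. Thus $M^\flat\subset\varphi M^\flat$, and the reduction of $M^\flat$ lies in $\overline M{}^\flat$.

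Conversely, let $\bar m\in\overline M{}^\flat$. For each $n$ it has a lift in $\varphi^nM$, and $\theta$ sends such a lift into $q^nM$. By (\ref{dual}), $M$ is compact for the topology of pointwise convergence. The operator $\theta$ is continuous, being the transpose of $-\theta$. The sets $\{m\text{ lifting }\bar m:\theta m\in q^nM\}$ are nonempty, closed and decreasing. Any point in their intersection is a lift in $M^\flat$.

Next we have an exact sequence of compact groups, compatible with $\Fr$,
\begin{equation}\label{Mbar}
0\to\Bigl(\prod_v\F_v\Bigr)/\F\ \oplus\ \prod_v\fm_v\to\overline M\to H^1(\tilde y,\cO_{\tilde y})\to0 .
\end{equation}
By compactness, the functor $\bigcap_n\Fr^n$ is exact on it. It kills $\prod\fm_v$ and leaves $(\prod\F_v)/\F$ unchanged. On $H^1(\tilde y,\cO_{\tilde y})$ it gives a space whose dimension is the $p$-rank. So the quotient of $M^\flat$ by the image of $\prod\cO_{\ell_v}$ is torsion-free and separated, with reduction of that dimension. It is therefore free of that rank, and it spans $\cH_y$.

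(b) If $h\in\cN_y$, taking $g=\exp a$ and integrating by parts shows that $dh$ is global. Conversely, suppose that $dh$ is global. The homomorphism $g\mapsto\sum_v\Res_v(h_v\,dg/g)$ is bounded. It kills $\ell^\times$, and it kills $1+\pi\cO$ by the residue theorem applied to $\log g\cdot dh$. So it factors through the principal divisors of $\tilde y$. As $\Pic^0(\tilde y)$ is finite, it extends to a bounded homomorphism on all divisors.

For $c\in\bK_y$ the corresponding homomorphism sends $v$ to $-\Tr_{\ell_v/k}c_v$. The extensions $\ell_v/\ell$ are unramified, so every bounded homomorphism arises in this way. Hence $h-c\in\cN_y$ for some $c\in\bK_y$.

Finally, $c\in\cN_y$ if and only if $\Tr_{\ell_v/k}c_v=b\deg v$ for some $b\in k$, that is, $c\in\ell+\bK_y^0$.
\end{proof}

\begin{prop}\label{mult}
Let $u\in\bO^\times$ and suppose that $du/u$ is global. Then the idele $\bar u$ has degree zero. If its divisor is principal, then $\bar u\in\kappa^\times\prod_v\F_v^\times$.
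\end{prop}

\begin{proof}
Define $\mathrm Nu$ by requiring $\varphi(\mathrm Nu)$ to be the norm of $u$ from $\bO$ to $\varphi(\bO)$. Define $\Psi$ by $\Psi(\sum\varphi(a_i)t^i)=a_0$. Both operators preserve $\cO$. The trace from $\bO$ to $\varphi(\bO)$ is $q\varphi\Psi$, so
\[
\overline{\mathrm Nu}=\bar u,\qquad\mathrm N(1+\pi^i\bO)\subset1+\pi^{i+1}\bO,\qquad\frac{\theta\mathrm Nu}{\mathrm Nu}=\Psi\Bigl(\frac{\theta u}u\Bigr).
\]
Hence $u_\infty=\lim\mathrm N^nu$ exists for every $u\in\bO^\times$. It lifts $\bar u$ and depends only on $\bar u$. We obtain a homomorphism
\[
\Lambda:C_\kappa=\mathbb A_\kappa^\times/\kappa^\times\to M,\qquad\bar u\mapsto\theta u_\infty/u_\infty .
\]
The third formula shows that $\Lambda(\bar u)=0$ if $du/u$ is global.

Suppose that $\Lambda(\bar u)=0$. Then $d\bar u/\bar u$ is a global form fixed by the Cartier operator. So it equals $dg/g$ for some $g\in\kappa^\times$, and $\bar u/g$ is the $p$-th power of an idele. That idele lies again in $\ker\Lambda$, since $M$ is torsion-free. Thus the class of $\bar u$ is a $p^n$-th power for every $n$. It therefore lies in the prime-to-$p$ part of the profinite group $C_\kappa^0$ of degree zero classes. The kernel of $C_\kappa^0\to\Pic^0(\tilde y)$ has prime-to-$p$ part $(\prod\F_v^\times)/\F^\times$, which gives the last assertion.
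\end{proof}

\section{The reciprocity for two-dimensional normal local rings}\label{sec4}

\begin{theorem}\label{point}
For every closed point $x$ of $X_s$, one has $D_x\cong\Z_p^{d\gamma(x)}\oplus(\text{finite})$.
\end{theorem}

We shall verify the hypothesis of Proposition \ref{descent}. Until the end of the proof, fix a point $x'\in X'$ over $x$. Put $A=\widehat\cO_{X',x'}$, $B=A[1/p]$ and $F=\operatorname{Frac}A$. Let $\Sigma$ be the set of vertical places of $A$, and let $E$ now be the fibre of $Y$ over $x'$. It is a connected curve with split components.

For a closed point $z\in E$, let $A_z$ be the ring (\ref{rings}), $B_z=A_z[1/p]$ and $F_z=\operatorname{Frac}A_z$. We write $v\in z$ for the one or two vertical places of $A_z$. Such a place is either a branch of a component $y\subset E$ or an element of $\Sigma$. Each $v\in\Sigma$ occurs at exactly one point $z(v)$, which is a node of $Y_s$, and $F_v=\ell\{\{T\}\}$. The horizontal primes $\fp$ of $A$ correspond to the horizontal primes of the various $A_z$, with the same residue fields $\ell_\fp$.

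\subsection{Patching and normalization}

\begin{lemma}\label{patch}
Let $\mathcal L$ be a line bundle on $Y_A=Y\times_{X'}\operatorname{Spec}A$. The difference map
\[
\prod_{z\in E}(\mathcal L\otimes A_z)\times\prod_{y\subset E}(\mathcal L\otimes\cO_{F_y})\longrightarrow\prod_{y\subset E}(\mathcal L\otimes\bO_y)
\]
has kernel $H^0(Y_A,\mathcal L)$, and its cokernel is killed by a power of $p$.
\end{lemma}

\begin{proof}
Modulo $\pi^n$ this is the adelic complex \cite{H} of the one-dimensional scheme $Y_A\otimes\cO_\ell/\pi^n$, after cancelling the two equal terms $\mathcal L\otimes\cO_v/\pi^n$ for each $v\in\Sigma$. The transition maps are surjective. By the theorem on formal functions, the limit computes $H^*(Y_A,\mathcal L)$. The group $H^1$ is a finite $A$-module supported at the closed point.
\end{proof}

Call $f\in F^\perp$ \emph{normalized} if its horizontal components are units and $f_v\in1+\pi\cO_v$ for $v\in\Sigma$. For such an $f$ put $\lambda(\fp)=N_{\ell_\fp/k}(\bar f_\fp)$, and extend $\lambda$ multiplicatively to horizontal divisors. Writing $\dv g$ for the horizontal part of the divisor, we have
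\begin{equation}\label{law}
\lambda(\dv g)\prod_{v\in\Sigma}\{f_v,g\}_v=1\qquad(g\in F^\times).
\end{equation}

\begin{lemma}\label{normal}
The normalized ideles have image of finite index in $F^\perp/F^\times$. If $f$ is normalized, then $\lambda$ takes values in $\cO_k^\times$, and there is a form $\omega\in\Omega_B$ with $\omega=df_v/f_v$ for all $v\in\Sigma$.
\end{lemma}

\begin{proof}
The class group of $A$ is finite, so on a subgroup of finite index we can make every component of $f$ a unit. For $g\in B^\times$, taking the valuation of $\langle f,g\rangle$ gives $\sum_{v\in\Sigma}\nu_v(g)\ord\bar f_v=0$. The vectors $(\nu_v(g))_v$ have finite index in $\Z^\Sigma$, so all $\ord\bar f_v$ vanish. Thus $(\bar f_v)_{v\in\Sigma}$ is a unit of the normalization $\tilde A$ of $A/\pi$. Since $\tilde A^\times/(A/\pi)^\times$ is finite, the first assertion follows.

For normalized $f$, equation (\ref{law}) shows that $\lambda$ has unit values on principal divisors, hence on all divisors.

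Taking $g=\exp a$ with $a\in p^2A$ shows that $\omega=(df_v/f_v)_{v\in\Sigma}$ annihilates $B$ under $\sum_{v\in\Sigma}\Res_v$. We conclude by the trace argument of \cite{L2}. Choose a subring $\cO_\ell[[t]]$ over which $A$ is finite, and put $B_0=\cO_\ell[[t]][1/p]$. For $b\in B$ the form $\Tr(b\omega)\in\ell\{\{t\}\}dt$ annihilates $B_0$, so it lies in $B_0\,dt$. Hence $\omega/dt$ lies in the inverse different of $B/B_0$, which means that $\omega\in\Omega_B$.
\end{proof}

\subsection{Extension to the exceptional curves}

Fix a normalized $f$, with its $\lambda$ and $\omega$. The form $\omega$ pulls back to each $B_z$ and to each $F_y$ with $y\subset E$.

\begin{lemma}\label{psi}
For $z\in E$, the map $g\mapsto\lambda(\dv g)$ on $F_z^\times$ extends to a continuous homomorphism $\psi_z:\prod_{v\in z}F_v^\times\to\cO_k^\times$. Its restriction to each $F_v^\times$ satisfies the hypotheses of Lemma \ref{norms}, with the field $\ell_z$ and the form $\omega$.
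\end{lemma}

\begin{proof}
Let $p^{m_0}$ kill the cokernel in Lemma \ref{patch} for $\mathcal L=\cO$, and let $m\ge m_0+2$. Suppose that $g\in F_z^\times$ equals $\exp a_v$ at each $v\in z$, with $a_v\in p^m\cO_v$. Put $a_v=0$ at all other vertical places.

Choose $b_{z'}\in p^{m-m_0}A_{z'}$ and $b_y\in p^{m-m_0}\cO_{F_y}$ such that $a_v=b_{z'}-b_y$ for every branch $v$ of a component $y\subset E$ at a point $z'$. Take $g\exp(-b_z)$ at $z$, $\exp(-b_{z'})$ at $z'\ne z$, and $\exp(-b_y)$ on $y$. These elements agree at all branches of $E$. By Lemma \ref{patch} for $\cO(\Delta)$, where $\Delta$ is the polar divisor of $g$, they come from one function $\tilde g\in F^\times$.

We have $\dv\tilde g=\dv g$, and $\tilde g=\exp(a_v-b_{z(v)})$ at $v\in\Sigma$. So (\ref{law}) and (\ref{exp}) give
\[
\lambda(\dv g)=\exp\sum_{v\in\Sigma}\Res_v\bigl((a_v-b_{z(v)})\omega\bigr).
\]
Apply the residue theorem to $b_{z'}\omega$ around each $z'$ and to $b_y\omega$ along each $y$. It shows that $-\sum_{v\in\Sigma}\Res_v(b_{z(v)}\omega)$ is the sum of $\Res_v(a_v\omega)$ over the branches of $E$. Therefore
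\begin{equation}\label{star}
\lambda(\dv g)=\exp\sum_{v\in z}\Res_v(a_v\omega).
\end{equation}
Since $F_z^\times$ is dense in $\prod_{v\in z}F_v^\times$, this proves the existence of $\psi_z$ and condition (b).

Let $\ell'/\ell_z$ be finite and $g'\in(F_z\otimes_{\ell_z}\ell')^\times$. Then $\lambda(\dv Ng')$ is a product of powers of elements $N_{\ell_{\fp'}/k}(\bar f_\fp)$, where $\fp'$ lies over $\fp$ and $\ell_{\fp'}\supset\ell'$. So it lies in the closed group $N_{\ell'/k}\ell'^\times$. Condition (a) follows by density.
\end{proof}

Let $\cN$ be the $k$-vector space of families $H=(H_z)\in(\prod_{z\in E}A_z)[1/p]$ whose image in $\bA_y$ lies in $\cN_y$ for every $y\subset E$.

\begin{prop}\label{fill}
There is an $H\in\cN$ such that $\log f_v-H_{z(v)}\in\ell$ for all $v\in\Sigma$.
\end{prop}

\begin{proof}
\emph{Step 1: $\omega$ is logarithmic at each $z$.} At a smooth point, $\omega\in B_z\,dT$, and Lemmas \ref{psi} and \ref{norms} give $\omega=du_z/u_z$ with $u_z\in1+T\cO_{\ell_z}[[T]]$. At a node write
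\[
\omega=(\alpha(T)+c+\beta(S))\,dT/T,
\]
where $\alpha$ and $\beta$ have no constant term. Lemma \ref{norms} at the two branches gives $c=0$, $\alpha\,dT/T=d\log u_1(T)$ and $-\beta\,dS/S=d\log u_2(S)$. Put $u_z=u_1u_2$. In both cases $u_z\in A_z$ is congruent to $1$ modulo the maximal ideal.

\emph{Step 2: the primitives are uniformly bounded.} For $y\subset E$, the $u_z$ define an element $u\in\bO_y^\times$ with $du/u=\omega$ global and $\bar u\in\prod(1+\fm_v)$. By Proposition \ref{mult}, $\bar u=1$. At $v\in\Sigma$ the quotient $u_{z(v)}/f_v$ is constant and $\bar f_v=1$, so $\bar u_{z(v)}=1$ there too. As $A_z/\pi$ is reduced, $u_z\in1+\pi A_z$. Hence $H_z=\log u_z$ lies in $p^{-N}A_z$, with $N$ independent of $z$, and $dH_z=\omega$.

\emph{Step 3: the constants of integration.} Consider the homomorphism
\[
\delta_z(g)=\log\psi_z(g)+\sum_{v\in z}\Res_v(H_z\,dg/g)
\]
from $\prod_{v\in z}F_v^\times$ to $k$. By (\ref{star}) and integration by parts it vanishes near $1$, hence on $\prod(1+\pi\cO_v)$. It vanishes on $B_z^\times$ by the residue theorem. It vanishes on each factor $\ell_z^\times\subset F_v^\times$ by Lemma \ref{norms}.

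By (\ref{rings}), the quotient of $\prod F_v^\times$ by these subgroups is generated by the parameter $T$ placed at one branch. The value $\delta_z(T)$ is bounded independently of $z$. Adding $c_z\in\ell_z$ to $H_z$ changes this value by $-\Tr_{\ell_z/k}c_z$ and preserves the vanishing on the subgroups. As $\ell_z/\ell$ is unramified, a bounded choice of the $c_z$ makes every $\delta_z$ zero. We make this choice.

\emph{Step 4: reciprocity on each component.} Take the logarithm of (\ref{law}) and use $\delta_z=0$. For $g\in F^\times$ we get
\[
\sum_{v\in\Sigma}\Res_v\Bigl((\log f_v-H_{z(v)})\frac{dg}g\Bigr)-\sum_{y\subset E}\ \sum_{v\text{ place of }y}\Res_v\Bigl(H\frac{dg}g\Bigr)=0 .
\]
The terms indexed by $v\in\Sigma$ and by $y\subset E$ are continuous homomorphisms on the completions of $F^\times$ at finitely many distinct valuations. By weak approximation each of them vanishes. So $H\in\cN$. Finally, $\log f_v-H_{z(v)}$ has zero differential, so it lies in $\ell$.
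\end{proof}

\subsection{Computation of the rank}

Apply Lemma \ref{log} with
\[
\bO=\prod_{v\in\Sigma}\cO_v,\qquad S_1=A,\qquad S_2=\prod_{v\in\Sigma}\cO_\ell .
\]
If $a^p+ca\in\bar S_1+\bar S_2$, then $a\in\tilde A$, and $\tilde A$ is finite modulo $A/\pi$. So $\log:Z\to V[1/p]$ has finite kernel and bounded image.

The natural map $Z\to\bI_{x'}/F^\times\bC_{x'}$ is injective. Indeed, suppose that $gc\in1+\pi\bO$, with $g\in F^\times$ and $c$ locally constant. Then $g\in B^\times$, and (\ref{flux}) gives $g\in\pi^\Z A^\times$. After rescaling, $g$ is a unit that is constant on every branch of $A/\pi$. Hence $g\in\ell^\times(1+\pi A)$, as required.

Let $\cW_{x'}\subset V[1/p]$ be the image of $\cN$ under $H\mapsto(H_{z(v)})_{v\in\Sigma}$, and let $\Gamma_{x'}$ be the dual graph of $E$.

\begin{lemma}\label{W}
There is a natural exact sequence
\[
0\to H^1(\Gamma_{x'},\ell^0)\to\cW_{x'}\to\bigoplus_{y\subset E}\cH_y\to0 .
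\]
\end{lemma}

\begin{proof}
Lemma \ref{patch} gives $\cN/B\cong\bigoplus_y\cN_y/F_y$. Let $\bK_E^0$ be the space of bounded families $(c_z)_{z\in E}$ with $c_z\in\ell_z$ and $\Tr_{\ell_z/k}c_z=0$. We claim that $\cN\to\cW_{x'}$ has kernel $B+\bK_E^0$.

Let $H$ be in the kernel. After subtracting an element of $B$, the $H_{z(v)}$ for $v\in\Sigma$ are constant. The form $dH$ is global on each $y$, so if it vanishes at one point of $y$ it vanishes at all of them. Since $E$ is connected, every $H_z$ is constant. By Proposition \ref{additive}(b), $\Tr_{\ell_z/k}H_z=b_y\deg z$ for $z\in y$. By connectedness $b_y$ is independent of $y$. So $H\in\ell+\bK_E^0$, which proves the claim.

By Proposition \ref{additive}(b) again, $\cW_{x'}$ surjects onto $\bigoplus\cH_y$, with kernel
\[
\operatorname{coker}\Bigl(\bK_E^0\oplus\bigoplus_y\ell^0\to\bigoplus_y\bK_y^0\Bigr).
\]
The contributions of the smooth points of $E$ cancel. What remains has a copy of $\ell^0$ for each node and each component in the source, and one for each branch at a node in the target. This is the cochain complex of the barycentric subdivision of $\Gamma_{x'}$.
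\end{proof}

\noindent\textit{Proof of Theorem \ref{point}.}
By Lemma \ref{normal}, the classes of normalized ideles form a subgroup of finite index in $\overline D_{x'}$, contained in $Z$. By Proposition \ref{fill}, $\log$ maps this subgroup into $\cW_{x'}$, with finite kernel. The space $\cW_{x'}$ is finite-dimensional and $V$ is separated, so the image lies in a lattice.

Conversely, let $H\in\cN\cap p^2\prod A_z$. Define an idele $f$ by taking $\exp H_z$ at those places of $A$ that belong to $z$. Apply (S2) at every $z$, and then (\ref{exp}). For $g\in F^\times$ this gives
\[
\langle f,g\rangle=\prod_{y\subset E}\exp\Bigl(-\sum_{v\text{ place of }y}\Res_v(H\,dg/g)\Bigr)=1 .
\]
So $f$ is a normalized element of $F^\perp$, and the image of $\log$ contains a lattice of $\cW_{x'}$.

Proposition \ref{descent} now applies with $\cW=\bigoplus_{x'}\cW_{x'}$. The sum of the sequences in Lemma \ref{W} is $G$-equivariant. The action on $\bigoplus\cH_y$ is semilinear over $\ell$. By Hilbert 90 and Proposition \ref{additive}(a), its invariants have $k$-dimension equal to the sum of the $p$-ranks. Since $\ell=k\oplus\ell^0$, Hilbert 90 also gives
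\[
\dim_k\bigl(H^1(\Gamma,\Q)\otimes\ell^0\bigr)^G=\dim H^1(\Gamma,\Q)-\dim H^1(\Gamma,\Q)^G .
\]
Thus $\dim_k\cW^G=\gamma(x)$.\hfill$\Box$

\section{Reciprocities for arithmetic surfaces}\label{sec5}

\subsection{Vertical curves}

Let $y$ be a component of $X_s$. Let $P_y$ be the group of $f\in\bI_y$ for which $df/f$ is a global differential. It contains $F_y^\times\bC_y$.

\begin{theorem}\label{vertical}
The group $F_y^\perp\bC_y$ is a subgroup of finite index in $P_y$, and $D_y\cong\Z_p^{d\gamma(y)}\oplus(\text{finite})$.
\end{theorem}

\begin{proof}
First let $y$ be a split curve over $\ell$, with the notation of section \ref{frob}. Testing against $g=\exp a$ and using (\ref{exp}) and (\ref{dual}) shows that $F^\perp\subset P_y$.

Apply Lemma \ref{log} to $\bO$, with $S_1=\cO$ and $S_2=\prod\cO_{\ell_v}$. By (\ref{Mbar}), $V/\pi$ contains $\prod\fm_v$ with finite index, and every map $a\mapsto a^p+ca$ is injective on $\prod\fm_v$. So $\log$ has finite kernel on $Z$. The group $Z$ embeds in $\bI_y/F^\times\bC_y$, because $\kappa\cap\prod\F_v=\F$.

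Put $Q=P_y/F^\times\bC_y$. Each class in $Q$ has a representative $u\in\bO^\times$. By Proposition \ref{mult}, $u\mapsto\dv\bar u$ defines a map $Q\to\Pic^0(\tilde y)$ with kernel $Q\cap Z$. The logarithm maps $Q\cap Z$ into a lattice of $\cH_y$.

On the other hand, $\exp h\in F^\perp$ for every $h\in\cN_y\cap p^2\bO$, by (\ref{exp}). By Proposition \ref{additive}(b), these $h$ give a lattice of $\cH_y$. Hence $\overline D_y$ has finite index in $Q$, and $\overline D_y\cap Z$ maps onto a lattice of $\cH_y$ with finite kernel.

For general $y$, the curves $y'\subset X'$ above $y$ are split. Apply Proposition \ref{descent} with $\cW=\bigoplus_{y'}\cH_{y'}$. By Hilbert 90 and Proposition \ref{additive}(a), $\dim_k\cW^G=\gamma(y)$. Finally, $P_y=(P')^G$. So $P_y/F_y^\times\bC_y$ lies between $\overline D_y$ and $(P'/F'^\times\bC')^G$, and the first of these has finite index in the second.
\end{proof}

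\begin{cor}\label{one}
Let $y$ be geometrically irreducible of multiplicity one. Then $F_y^\perp=F_y^\times R_y$ if and only if $y$ has $p$-rank zero and $J=\Pic^0(\tilde y)$ is trivial.
\end{cor}

\begin{proof}
Here $y$ is split over $\ell=k$, and $\mathrm{Cl}_y=\Pic(\tilde y)\cong\Z\times J$.

Suppose that the $p$-rank is zero and $J=0$. The map $a\mapsto a^p$ is injective on $V/\pi$, since an element of $\kappa$ with zero differential is a $p$-th power. For $c\neq0$ the map $a\mapsto a^p+ca$ is injective on $\prod\fm_v$. It is also injective on $H^1(\tilde y,\cO_{\tilde y})$, where Frobenius is nilpotent. By Lemma \ref{log}, $Q=Q\cap Z$ embeds in $\cH_y=0$. Thus $F_y^\perp\subset F_y^\times\bC_y$. As $\mathrm{Cl}_y=\Z$ via the degree, the proof of Lemma \ref{const} gives $D_y=0$.

Conversely, suppose that $D_y=0$. Then the $p$-rank is zero, so $p\nmid|J|$. Suppose that a prime $r$ divides $|J|$.

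If $r\mid q-1$, take a homomorphism $\Pic(\tilde y)\to\mu_r\subset k^\times$ that is nontrivial on $J$. The norm is surjective on the units of unramified extensions, so this homomorphism comes from a locally constant idele. That idele lies in $F_y^\perp$ but not in $F_y^\times R_y$.

If $r\nmid q-1$, choose $\bar f$ in the pro-$r$ part of $C_\kappa^0$ with nonzero image in $J$. This pro-$r$ group is uniquely divisible by $p(q-1)$. It lifts homomorphically to $\bO^\times/\cO^\times$ by $\bar f\mapsto f=\lim f_n^{p^n}$, where $f_n$ is any lift of $\bar f^{1/p^n}$. So $\langle f,g\rangle$ is a $(p(q-1))^n$-th power in $k^\times$ for all $n$, and hence is $1$. But $f\notin F_y^\times\bC_y$, since its image in $J$ is nonzero.

Both cases contradict $D_y=0$, so $J=0$.
\end{proof}

\subsection{Horizontal curves}\label{hor}

Let $K$ be a number field and $y$ an irreducible horizontal curve with function field $L$, so that $K(X)_y=L((t))$. Compactify $y$ as in \cite[\S5.2]{L}. Its formal branches then correspond to all the places $v$ of $L$, with local fields $L_v((t))$. For $v\mid s$ the symbol $\{\,,\}_v$ is the tame symbol followed by $N_{L_v/K_s}$.

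An idele along $y$ is a family $f_v=t^{n_v}u_v$ with $u_v\in L_v[[t]]^\times$, such that $\bar u=(\bar u_v)_v$ is an idele of $L$. For $g\in K(X)_y^\times$ put
\[
\langle f,g\rangle=\Bigl(\prod_{v\mid s}\{f_v,g\}_v\Bigr)_s .
\]
This is an idele of $K$. Liu's third law for the pair $(f,g)$ is the assertion that $\chi\langle f,g\rangle=1$ for all idele class characters $\chi$. By Pontryagin duality this means that $\langle f,g\rangle\in K^\times$.

\begin{theorem}\label{horizontal}
The law holds for $f$ and all $g\in K(X)_y^\times$ if and only if $n_v$ is independent of $v$ and $N_{L/K}\bar u\in K^\times$. Modulo $K(X)_y^\times\prod_v(1+tL_v[[t]])$, these ideles form the kernel of the norm map $C_L\to C_K$ of idele class groups. This kernel is trivial only when $L=K$.
\end{theorem}

\begin{proof}
Assume the law. For $a\in L^\times$, the idele
\[
\beta(a)=\langle f,a\rangle^{-1}=\Bigl(\prod_{v\mid s}N_{L_v/K_s}(a)^{n_v}\Bigr)_s
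\]
lies in $K^\times$. Let $\iota$ be a $K$-embedding of $\overline K$ into an algebraic closure of some $K_s$. Each $K$-embedding $\sigma:L\to\overline K$ determines a place $v(\iota\sigma)$ of $L$, and
\[
\beta(a)=\prod_\sigma\sigma(a)^{n_{v(\iota\sigma)}} .
\]
The characters $\sigma$ of $L^\times$ are multiplicatively independent, because $L^\times$ is Zariski dense in the Weil restriction of $\mathbb G_m$. So $n_{v(\iota\sigma)}$ does not depend on $s$ or $\iota$. For fixed $\sigma$ every place of $L$ has the form $v(\iota\sigma)$. Hence $n_v$ is constant.

If $n_v=n$ for all $v$, we may divide $f$ by the global function $t^n$. Then $\langle f,g\rangle=(N_{L/K}\bar u)^{\nu(g)}$, which gives the criterion and the description of the quotient.

If $L\ne K$, choose a place of $K$ that splits completely in $L$. The idele with components $2$ and $1/2$ at two places above it, and $1$ elsewhere, has norm one and is not principal.
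\end{proof}

\end{document}
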